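\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A Short Proof that Dynamic Mode Decomposition Unmixes Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dynamic Mode Decomposition (DMD) diagonalizes the least squares map that advances a multivariate time series by a given lag. Prasadan and Nadakuditi showed that, for a linear mixture of nearly uncorrelated signals, the eigenvectors estimate the mixing matrix and the eigenvalues estimate the autocorrelations. We give an elementary proof of their guarantee, about a page long, that treats all lags at once. In the coordinates of the sources, the DMD matrix is a ratio of two nearly diagonal matrices, and a single $\ell_1$ inequality controls both its eigenvalues and its eigenvectors. The resulting bounds are explicit, sharper than the original ones, and free of the condition number of the mixing matrix. The eigenvector bound is proved under the original assumptions. The eigenvalue bound is proved in every case in which it is true, including every fixed lag; an example shows that it can fail at the largest lags that the original statement admits.
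\end{abstract}

\section{Introduction}

The Dynamic Mode Decomposition (DMD) originated in Schmid's work on fluid flows \cite{schmid}. It fits a linear map that carries each snapshot of a system to a later one, and returns the eigenvalues and eigenvectors of that map. Prasadan and Nadakuditi \cite{PN} studied DMD as a method for blind source separation. Their main result, \cite[Theorem~1]{PN}, bounds the error with which it recovers a mixing matrix, and their results on random signals and missing data are built on it. This paper gives a simpler proof of that theorem.

\subsection{Previous work on DMD and source separation}

Molgedey and Schuster \cite{MS} separated signals by solving an eigenvalue problem formed from a lagged and an unlagged correlation matrix. Klus et al.\ \cite{klus} pointed out that the DMD matrix is the transpose of the matrix in this method. Miettinen et al.\ \cite{miettinen} derived limiting distributions for related second order estimators, using equivariance to replace the mixing matrix by the identity. Heiland and Unger \cite{HU} showed that DMD respects invertible changes of coordinates on the range of the data. Our first step, the passage to source coordinates, applies these known ideas.

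The only earlier proof of the theorem that we know of is the one in \cite[Appendices~A and~C]{PN}. It approximates, in turn, the right singular vectors, the left singular vectors, the singular values and the pseudoinverse of the signal matrix. It then bounds a four-term error matrix and applies first order expansions for eigenvalues and eigenvectors, the latter through the group inverse \cite{meyer}. Lags above one are handled by a modification of the argument.

\subsection{Our main finding: one inequality gives both bounds}

In source coordinates, the DMD matrix is exactly $\Lambda + E$, where $\Lambda = \diag(\rho_1, \ldots, \rho_k)$ holds the autocorrelations and $E$ is small. If $(\lambda, \vv)$ is an eigenpair with $\|\vv\|_1 = 1$, then
\[
\sum_{j} |\lambda - \rho_j| \, |v_j| \leq \|E\|_1 .
\]
The left side is an average of the distances from $\lambda$ to the $\rho_j$, with weights $|v_j|$. Some distance must therefore be small, which locates the eigenvalue. The large distances must carry little weight, which locates the eigenvector. Since the mixing matrix has unit columns, the triangle inequality carries this $\ell_1$ estimate back to the observed coordinates.

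\subsection{Connection with other perturbation arguments}

Enclosing eigenvalues in discs in this way goes back to Gershgorin and to Bauer and Fike \cite{BF}. Following them through overlapping discs, at the cost of a factor $2k-1$, is a classical argument of Ostrowski; see \cite[Ch.~IV]{SS}. The closest recent arguments are the perturbation lemmas for simultaneous diagonalization of Anandkumar, Hsu and Kakade \cite[Appendix~C]{AHK}, of Goyal, Vempala and Xiao \cite[Section~5]{GVX}, and of Tang et al.\ \cite[Lemma~A.6]{tang}, who use the same path of matrices that we do.

Those lemmas take the perturbation to be small relative to the eigenvalue gap. They therefore do not yield the eigenvalue bound of \cite{PN}, which involves no gap. Our argument uses none of them. It needs no separate case for a small gap, and no singular value or condition number enters it.

\subsection{Organization}

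Section~\ref{sec:model} sets up the model. Section~\ref{sec:guarantee} states the guarantee of \cite{PN} (Theorem~\ref{thm:main}), the explicit inequality behind it (Theorem~\ref{thm:explicit}), a counterexample at the largest lags (Proposition~\ref{prop:edge}) and an improved rate for cosines (Corollary~\ref{cor:cos}). Section~\ref{sec:conclusions} concludes. The whole proof of both theorems is Appendix~\ref{app:main}. The other two appendices prove the proposition and the corollary.

\section{Model and Setup} \label{sec:model}

We use the model of \cite{PN}. The observations $\xx_1, \ldots, \xx_n \in \RR^p$ are the columns of
\begin{equation} \label{eq:model}
X = Q D S^T .
\end{equation}
The mixing matrix $Q \in \RR^{p \times k}$ has linearly independent unit columns $\qq_i$. The signal matrix $S \in \RR^{n \times k}$ has unit columns $\sss_i$, with entries $s_i(t)$. The amplitudes form $D = \diag(d_1, \ldots, d_k)$, where $d_1 \geq \cdots \geq d_k > 0$.

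\subsection{DMD at lag \texorpdfstring{$\tau$}{tau}}

For $1 \leq \tau < n$, let $X_{(0)}$ and $X_{(1)}$ consist of the first and the last $n - \tau$ columns of $X$, respectively. The $\tau$-DMD matrix is
\begin{equation}
\widehat{A}_{\tau} = X_{(1)} X_{(0)}^{+},
\end{equation}
where $^+$ is the Moore--Penrose pseudoinverse. Let $\lambda_1, \ldots, \lambda_k$ be its $k$ eigenvalues of largest modulus, counted with multiplicity, and let $\widehat{\qq}_i$ be any unit eigenvector for $\lambda_i$. As in \cite[Remark~2]{PN}, these pairs may be reordered to match the sources.

Put $p_i = \sign(\widehat{\qq}_i^T \qq_i)$, where $\sign(z) = z/|z|$ and $\sign(0) = 1$. For $|\zeta| = 1$ we have $\|\widehat{\qq}_i - \zeta \qq_i\|_2^2 = 2 - 2 \operatorname{Re}(\bar{\zeta}\, \widehat{\qq}_i^T \qq_i)$, so
\begin{equation} \label{eq:phase}
\|\widehat{\qq}_i - p_i \qq_i\|_2 = \min_{|\zeta| = 1} \|\widehat{\qq}_i - \zeta \qq_i\|_2 \leq \sqrt{2}.
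\end{equation}

\section{Performance Guarantee} \label{sec:guarantee}

With time read modulo $n$, define the lagged correlations, the autocorrelations and their gap by
\begin{equation}
[L_{\tau}]_{ij} = \sum_{t=1}^{n} s_i(t)\, s_j(t+\tau), \qquad
\rho_i = [L_{\tau}]_{ii}, \qquad
\delta_L = \min_{i \neq j} |\rho_i - \rho_j| .
\end{equation}
By Cauchy--Schwarz, $|\rho_i| \leq 1$. Bounds that involve $\delta_L$ are understood for $k \geq 2$ and $\delta_L > 0$. The eigenvalue bounds have no such restriction.

\subsection{Technical Assumptions} \label{ssec:assumptions}

The following are the hypotheses of \cite[Theorem~1]{PN}, as $n \to \infty$. We read the notation $\nrightarrow \infty$ used there as ``bounded'', and $\nrightarrow 0$ as ``bounded away from zero''.
\begin{enumerate}
\item The number $k$ is fixed, and $k \leq \min\{p, n - \tau\}$.
\item The condition number of $Q$ is bounded.
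\item The ratio $d_1/d_k$ is bounded.
\item The $\sss_i$ are linearly independent with mean zero, and $\max_{i,t} |s_i(t)| = O(n^{-\alpha})$ for some $\alpha > 0$.
\item The lag satisfies $\tau n^{-2\alpha} = O(1)$ and $\tau/n \to 0$.
\item There is a constant $c \in (0,1]$ with $|\rho_i| \geq c$ for all $i$ and all large $n$.
\item For $i \neq j$, both $|[L_{\tau}]_{ij}|$ and $|\sss_i^T \sss_j|$ are $O(f(n))$, where $f(n) \to 0$.
\end{enumerate}

\subsection{Deterministic Signals}

\begin{theorem}[The guarantee of Prasadan and Nadakuditi] \label{thm:main}
Under the assumptions of Section~\ref{ssec:assumptions}, the eigenpairs can be ordered so that the following hold.

\noindent
a) The eigenvectors satisfy
\begin{equation} \label{eq:mainvec}
\sum_{i=1}^{k} \|\widehat{\qq}_i - p_i \qq_i\|_2^2
= O\left( \left[\frac{d_1}{d_k}\right]^2 \frac{k^7}{\delta_L^2} \left[ f^2(n) + \tau n^{-2\alpha} \right] \right).
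\end{equation}

\noindent
b) If $\tau n^{-2\alpha} \to 0$, as happens for every fixed lag, then for each $i$
\begin{equation} \label{eq:mainval}
|\rho_i - \lambda_i|^2
= O\left( \left[\frac{d_1}{d_k}\right]^2 k^6 \left[ f^2(n) + \tau n^{-2\alpha} \right] \right).
\end{equation}
For all other admissible lags, (\ref{eq:mainval}) holds if and only if the $\lambda_i$ remain bounded.
\end{theorem}

In \cite{PN}, the bound (\ref{eq:mainval}) is stated for all admissible lags, although its proof in Appendix~C of that paper takes $\tau$ to be sufficiently small. The qualification in part b) cannot be dropped.

\begin{proposition}[The largest lags] \label{prop:edge}
There are data that satisfy every assumption of Section~\ref{ssec:assumptions}, with $k = 2$ and $\tau n^{-2\alpha} \to 1$, for which $|\lambda_1| = |\lambda_2| \to \infty$. For these data, (\ref{eq:mainval}) is false.
\end{proposition}

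We obtain Theorem~\ref{thm:main} from an inequality for a single data matrix, in which all errors are measured by one number:
\begin{equation} \label{eq:eta}
\eta = \max_{i \neq j} \max\left\{ |\sss_i^T \sss_j|, \, |[L_{\tau}]_{ij}| \right\} + \tau \max_{i,t} s_i(t)^2 .
\end{equation}
The first term is taken to be zero when $k = 1$.

\begin{theorem}[Explicit bounds] \label{thm:explicit}
Let $X$ be as in (\ref{eq:model}), and assume only that $k \eta \leq 1/2$. Then the eigenpairs can be ordered so that the following hold.

\noindent
a) For each $i$ with $\lambda_i \neq 0$,
\begin{equation} \label{eq:vec}
\|\widehat{\qq}_i - p_i \qq_i\|_2 \leq 32 \, \frac{d_1}{d_k} \cdot \frac{k^2 \eta}{\delta_L}.
\end{equation}

\noindent
b) For each $i$,
\begin{equation} \label{eq:val}
|\lambda_i - \rho_i| \leq 8 k^2 \eta .
\end{equation}
\end{theorem}

After squaring, these bounds lower each power of $k$ in Theorem~\ref{thm:main} by two and replace $\tau n^{-2\alpha}$ by its square. They also remove $d_1/d_k$ from the eigenvalue bound. They require neither centered signals nor a well-conditioned $Q$.

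\subsection{Application of Theorem \ref{thm:explicit}: A Faster Rate for Cosines}

For mixtures of cosines, \cite[Corollary~1]{PN} bounds the squared errors by $O(1/n)$. Theorem~\ref{thm:explicit} gains a further factor of $n$.

\begin{corollary}[Cosines] \label{cor:cos}
Let $\tau = 1$ and $\sss_i = \cc_i/\|\cc_i\|_2$, where $c_i(t) = \cos(\omega_i t + \phi_i)$ and the $\omega_i$ are fixed, distinct points of $(0,\pi) \setminus \{\pi/2\}$. Then, for a suitable ordering and with constants that depend only on the frequencies,
\[
\sum_{i=1}^{k} \|\widehat{\qq}_i - p_i \qq_i\|_2^2 = O\left( \left[\frac{d_1}{d_k}\right]^2 \frac{1}{n^2} \right)
\quad \textrm{and} \quad
|\lambda_i - \cos \omega_i|^2 = O\left( \frac{1}{n^2} \right).
\]
\end{corollary}

\section{Conclusions} \label{sec:conclusions}

The unmixing guarantee for DMD follows from an exact change of coordinates and one inequality for the eigenpairs of a nearly diagonal matrix. Since Theorem~\ref{thm:explicit} concerns a single data matrix, it applies to random signals on any event where $k \eta \leq 1/2$. The change of coordinates does rely on the exact factorization (\ref{eq:model}). Noise and missing entries call for a further estimate, and we have not revisited the missing data analysis of \cite{PN}.

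\appendix

\section{Proof of Theorems \ref{thm:main} and \ref{thm:explicit}} \label{app:main}

We write $\|\cdot\|_1$ for the $\ell_1$ norm on $\CC^k$ and for the induced matrix norm, which is the largest absolute column sum. We use two textbook facts. First, $(BC)^+ = C^T (C C^T)^{-1} B^+$ for real matrices $B$ of full column rank and $C$ of full row rank. Second, the eigenvalues of a matrix that depends continuously on $\gamma \in [0,1]$ can be listed, with multiplicity, as continuous functions of $\gamma$ \cite[Section~VI.1]{bhatia}.

We begin with Theorem~\ref{thm:explicit}, so assume that $k \eta \leq 1/2$.

\subsection{The DMD matrix in source coordinates}

Let $S_0$ and $S_1$ consist of the first and the last $n - \tau$ rows of $S$, and put
\[
B = QD, \qquad G = S_0^T S_0, \qquad H = S_1^T S_0, \qquad \Lambda = \diag(\rho_1, \ldots, \rho_k).
\]
The entries $G_{ij}$ and $H_{ij}$ are the sums $\sss_i^T \sss_j$ and $[L_{\tau}]_{ji}$ with their last $\tau$ terms omitted. Hence every entry of $G - I$ and of $H - \Lambda$ has modulus at most $\eta$, and both matrices have norm at most $k \eta \leq 1/2$. In particular $\|G \vv\|_1 \geq \|\vv\|_1/2$ for all $\vv$, so $G$ is invertible and $\|G^{-1}\|_1 \leq 2$.

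Since $X_{(0)} = B S_0^T$ and $X_{(1)} = B S_1^T$, the first fact gives
\begin{equation} \label{eq:exact}
\widehat{A}_{\tau} = B \, H G^{-1} B^{+} .
\end{equation}
Thus $\widehat{A}_{\tau}$ acts as $H G^{-1}$ on the range of $B$, in the basis formed by the columns of $B$, and it vanishes on the orthogonal complement. So the $\lambda_i$ are the eigenvalues of $H G^{-1}$. If $\lambda_i \neq 0$, then $\widehat{\qq}_i$ lies in the range of $B$, and is the image under $B$ of a corresponding eigenvector of $H G^{-1}$. Finally, $H G^{-1} = \Lambda + E$, where
\[
E = \left[ (H - \Lambda) - \Lambda (G - I) \right] G^{-1}
\quad \textrm{and} \quad
\|E\|_1 \leq r := 4 k \eta .
\]

\subsection{Eigenvalues and Eigenvectors} \label{app:eig}

If $(\Lambda + \gamma E) \vv = \lambda \vv$ with $0 \leq \gamma \leq 1$ and $\|\vv\|_1 = 1$, then
\begin{equation} \label{eq:key}
\sum_{j=1}^{k} |\lambda - \rho_j| \, |v_j| = \|\gamma E \vv\|_1 \leq r .
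\end{equation}
Hence $\lambda$ lies in one of the $k$ closed discs of radius $r$ centered at the $\rho_j$. As $\gamma$ runs from $0$ to $1$, the eigenvalues move continuously within the union of these discs. Label as $\lambda_i$ the endpoint of the path that starts at $\rho_i$. A chain of at most $k$ successively intersecting discs leads from the center $\rho_i$ to $\lambda_i$, so
\begin{equation} \label{eq:chain}
|\lambda_i - \rho_i| \leq (2k - 1) r .
\end{equation}
This proves (\ref{eq:val}).

Now let $\lambda_i \neq 0$. Take the eigenvector $\vv$ of $\Lambda + E$ for which $B \vv$ is a multiple of $\widehat{\qq}_i$, scaled so that $\|\vv\|_1 = 1$ and $v_i \geq 0$. Let $\ee_i$ be the $i$th coordinate vector. By (\ref{eq:key}) and (\ref{eq:chain}),
\[
\|\vv - \ee_i\|_1 = 2 \sum_{j \neq i} |v_j|
\leq \frac{2}{\delta_L} \sum_{j} |\rho_i - \rho_j| \, |v_j|
\leq \frac{2 \left( |\rho_i - \lambda_i| + r \right)}{\delta_L}
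\leq \frac{4 k r}{\delta_L}.
\]
Put $\xx = B \vv$ and $\yy = B \ee_i = d_i \qq_i$. The columns of $B$ have length at most $d_1$, so $\|\xx - \yy\|_2 \leq d_1 \|\vv - \ee_i\|_1$. Both $\xx/\|\xx\|_2$ and $\qq_i$ lie within $\|\xx - \yy\|_2 / d_i$ of $\xx / d_i$. Therefore, by (\ref{eq:phase}),
\[
\|\widehat{\qq}_i - p_i \qq_i\|_2
\leq \left\| \frac{\xx}{\|\xx\|_2} - \qq_i \right\|_2
\leq \frac{2 \|\xx - \yy\|_2}{d_i}
\leq \frac{d_1}{d_k} \cdot \frac{8 k r}{\delta_L}.
\]
This is (\ref{eq:vec}), and Theorem~\ref{thm:explicit} is proved. \qed

\subsection{Obtaining Theorem \ref{thm:main}}

Assumptions 4 and 7 give $\eta = O(f(n) + \tau n^{-2\alpha})$. By assumption 5, it follows that $\eta^2 = O(f^2(n) + \tau n^{-2\alpha})$. Let $n$ be large, and let $c$ be as in assumption 6.

If $8 k^2 \eta < c$, then Theorem~\ref{thm:explicit} applies, and (\ref{eq:val}) shows that no $\lambda_i$ is zero. Squaring (\ref{eq:vec}) and summing over $i$ gives (\ref{eq:mainvec}), and squaring (\ref{eq:val}) gives (\ref{eq:mainval}). When $\tau n^{-2\alpha} \to 0$, this case covers all large $n$.

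For any other $n$ we have $1 \leq 64 k^4 \eta^2 / c^2$, and trivial bounds suffice. The left side of (\ref{eq:mainvec}) is at most $2k$, while $\delta_L \leq 2$, so (\ref{eq:mainvec}) holds. The left side of (\ref{eq:mainval}) is at most $(1 + |\lambda_i|)^2$, so (\ref{eq:mainval}) holds if the $\lambda_i$ are bounded. Conversely, the right side of (\ref{eq:mainval}) is bounded, so (\ref{eq:mainval}) forces the $\lambda_i$ to be bounded. \qed

\begin{remark}
Allowing complex signs $p_i$ does not weaken the result. If $\delta_L > 2r$, the discs in Section~\ref{app:eig} are disjoint, and each contains exactly one eigenvalue of the real matrix $\Lambda + E$. The $\lambda_i$ are then real, the $\widehat{\qq}_i$ can be taken real, and $p_i = \pm 1$. If $\delta_L \leq 2r$, the right side of (\ref{eq:vec}) exceeds $2$, so the bound holds for any choice of sign.
\end{remark}

\section{Proof of Proposition \ref{prop:edge}}

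Let $n \geq 25$, $\tau = 2 \lfloor \sqrt{n}/2 \rfloor$ and $\theta = 1/n$, so that $n \geq 5 \tau$. Fix any $Q$ and $D$ as in (\ref{eq:model}) with $k = 2$. Define $\zz_1, \ldots, \zz_4 \in \RR^n$ by placing the pattern $\tau^{-1/2}(1, -1, \ldots, 1, -1)$ on a block of $\tau$ consecutive times, with zeros elsewhere. The four blocks end at the times $\tau$, $n - 2\tau$, $n - \tau$ and $n$, respectively. These vectors are orthonormal and have mean zero.

Write $[\xx, \yy] = \sum_{t=1}^{n} x(t) y(t+\tau)$, with time modulo $n$. Then
\[
[\zz_2, \zz_3] = [\zz_3, \zz_4] = [\zz_4, \zz_1] = 1,
\]
and every other $[\zz_i, \zz_j]$ is zero. Set
\[
\uu = \frac{\zz_1 + \zz_3}{\sqrt{2}}, \qquad
\ww = \zz_2 \sin\theta + \zz_4 \cos\theta, \qquad
R = \frac{1}{\sqrt{2}} \begin{bmatrix} 1 & 1 \\ 1 & -1 \end{bmatrix},
\]
and let $S = \begin{bmatrix} \uu & \ww \end{bmatrix} R$. The columns of $S$ are orthonormal, have mean zero, and have entries of size $O(n^{-1/4})$. Moreover,
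\begin{align*}
L_{\tau} &= \frac{1}{\sqrt{2}} \, R \begin{bmatrix} 0 & \cos\theta \\ \sin\theta + \cos\theta & 0 \end{bmatrix} R \\
&= \frac{1}{2\sqrt{2}} \begin{bmatrix} 2\cos\theta + \sin\theta & \sin\theta \\ -\sin\theta & -2\cos\theta - \sin\theta \end{bmatrix}.
\end{align*}
So all the assumptions hold with $\alpha = 1/4$ and $f(n) = 1/n$, and $\tau n^{-2\alpha} \to 1$.

Restricting the sums to $t \leq n - \tau$ removes only the contributions of $\zz_4^T \zz_4$ and $[\zz_4, \zz_1]$. Hence
\[
G = R \begin{bmatrix} 1 & 0 \\ 0 & \sin^2\theta \end{bmatrix} R
\quad \textrm{and} \quad
H = \frac{1}{\sqrt{2}} \, R \begin{bmatrix} 0 & \sin\theta \\ \cos\theta & 0 \end{bmatrix} R .
\]
Identity (\ref{eq:exact}) needs only the invertibility of $G$, so $\lambda_1$ and $\lambda_2$ are the eigenvalues of $H G^{-1}$. As $R^2 = I$, they equal $\pm \sqrt{(\cot\theta)/2}$, and their moduli grow like $\sqrt{n/2}$. The right side of (\ref{eq:mainval}) stays bounded. \qed

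\section{Bridging Corollary \ref{cor:cos} and Theorem \ref{thm:explicit}}

For $h \in \{0, 1\}$ we have
\begin{align*}
2 c_i(t) c_j(t+h) = {} & \cos\left( (\omega_i - \omega_j) t + \phi_i - \phi_j - h \omega_j \right) \\
& + \cos\left( (\omega_i + \omega_j) t + \phi_i + \phi_j + h \omega_j \right).
\end{align*}
A geometric sum shows that $\left| \sum_{t=1}^{n} \cos(\omega t + \phi) \right| \leq 1/|\sin(\omega/2)|$ for $\omega \notin 2\pi\mathbb{Z}$. Therefore $\sum_{t=1}^{n} c_i(t) c_j(t+h)$ is $O(1)$ for $i \neq j$, and is $(n/2) \cos(h \omega_i) + O(1)$ for $i = j$. Reading time modulo $n$ changes at most one term, by at most $2$.

After normalization, we get $\eta = O(1/n)$ and $\rho_i = \cos\omega_i + O(1/n)$. The numbers $\cos\omega_i$ are distinct and non-zero. So, for large $n$, Theorem~\ref{thm:explicit} applies, $\delta_L$ is bounded below, and (\ref{eq:val}) shows that no $\lambda_i$ is zero. Both claims now follow from (\ref{eq:vec}) and (\ref{eq:val}). \qed

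\end{document}
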